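# The Decidability Frontier of Asynchronous Hyperproperties in Reactive Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asynchronous hyperproperties compare executions that run at different speeds. Asynchronous HyperLTL (A-HLTL) specifies them by quantifying over traces and over stutterings of traces. Its model-checking problem is undecidable. The known decidable syntactic fragments compare all traces under a single alignment, although policies with several observers need several alignments. In this paper, we determine which ways of combining alignments keep finite-state model checking decidable. We describe a fragment by a *comparison graph*, which records the quantifier blocks, the traces that are compared, and the kind and polarity of each comparison. A comparison may be a stuttering equivalence on some variables, a lock-step relation between stutter-free views, or an arbitrary A-HLTL alignment. We prove that the fragment of a graph is decidable if and only if the graph has no *timing fork*. The decidable side permits unrestricted quantifier alternation, incomparable observers, and stutterings that drift apart without bound. As consequences, we classify the quantifier prefixes of A-HLTL and the finite families of observers.

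## 1 Introduction

Hyperproperties [9] are requirements on several executions of a system. A standard example says that executions with the same public input $l$ have the same public output $o$. HyperLTL [8] states such requirements by quantifying over traces, which it then reads in lock-step. For programs and distributed systems this is often too rigid, since an observer sees the order of events but not their timing.

**Asynchronous HyperLTL.** A-HLTL [2] adds quantifiers over stutterings. In the notation of Beutner and Finkbeiner [4], $\beta\blacktriangleright\pi$ means that $\beta$ arises from $\pi$ by repeating each position finitely often. For a set $P$ of system variables, the formula
$$\pi\approx_P\pi' \;:=\; \exists\beta\blacktriangleright\pi.\ \exists\beta'\blacktriangleright\pi'.\ \Box\bigwedge_{a\in P}a_\beta=a_{\beta'}$$
says that an observer of $P$ without a clock cannot distinguish $\pi$ from $\pi'$. The example above becomes
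$$\forall\pi_1.\forall\pi_2.\ \pi_1\approx_l\pi_2\rightarrow\pi_1\approx_o\pi_2.\tag{$\varphi_{NI}$}$$

**Deciding Asynchronous HyperLTL.** Model checking A-HLTL is undecidable [2], and even equivalent to truth in second-order arithmetic [20]. Decision procedures exist for terminating systems [15] and for several classes of formulas with one stuttering per trace [2, 4]. The game of [4] is sound for all $\forall^*\exists^*$ formulas, but incomplete. These results leave open which policies can be decided on reactive systems once alternation and several alignments come together. Already $\varphi_{NI}$ needs two alignments.

**Timing Forks.** We answer this question at the level of *comparison graphs*. Their vertices include the trace variables, and their edges are comparisons, labelled by what is observed. Roughly, a cycle of comparisons is harmless if one of its observations is contained in all the others, because that observation serves as a common clock. A *timing fork* is essentially a cycle without such a clock. The exact definition also takes quantifier blocks and polarities into account.

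**Structure and Contributions.** Our contributions are as follows. **(1)** We define comparison graphs and timing forks, and state the dichotomy (Section 4). **(2)** We give a decision procedure for all fork-free graphs (Section 5). **(3)** We show that every fork causes undecidability (Section 6). **(4)** We derive classifications of prefixes and of observer families, and recover earlier decidable fragments (Section 7). Full proofs are in the appendices.

## 2 Overview

Similar-looking policies can lie on different sides of the frontier.

| Policy | Formula | Graph |
|---|---|---|
| Noninterference | $\varphi_{NI}$ | fork-free |
| Two inputs, observed jointly | $\forall\pi_1\pi_2.\ \pi_1\approx_{l,m}\pi_2\to\pi_1\approx_o\pi_2$ | fork-free |
| Two inputs, observed separately | $\forall\pi_1\pi_2.\ \pi_1\approx_l\pi_2\wedge\pi_1\approx_m\pi_2\to\pi_1\approx_o\pi_2$ | fork |
| Opacity of the joint history | $\forall\pi_1\exists\pi_2.\ \pi_1\approx_l\pi_2\wedge\pi_1\not\approx_{l,h}\pi_2$ | fork-free |
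| Opacity of the secret | $\forall\pi_1\exists\pi_2.\ \pi_1\approx_l\pi_2\wedge\pi_1\not\approx_h\pi_2$ | fork |
| Generalized noninterference | $\forall\pi_1\pi_2\exists\pi_3.\ \pi_1\approx_h\pi_3\wedge\pi_2\approx_l\pi_3$ | fork |

**Matches and Mismatches.** A counterexample to $\varphi_{NI}$ consists of two traces that *match* on $l$ and *mismatch* on $o$. An automaton can read two traces along one matching alignment, and a mismatch can be certified by comparing two counts. Two independent matches, as in the third row, encode Post's correspondence problem (PCP).

Counting works only in the outermost block. In the fifth row, the traces $\pi_1$ that have a witness need not form a regular set. In the fourth row they do, because both traces can be cut at the changes of $l$ and the mismatch occurs within one piece.

**Nesting.** Harmless comparisons can be nested even if the observers are incomparable. For any $\omega$-regular $L$, our procedure decides
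$$\forall\pi_1\pi_2.\ \pi_1\approx_l\pi_2\to\Big(\pi_1\approx_o\pi_2\ \vee\ \exists\pi_3.\ \pi_3\approx_l\pi_1\wedge\pi_3\not\approx_{l,h}\pi_1\wedge\forall\pi_4.\,(\pi_4\approx_m\pi_3\to\pi_4\in L)\Big).$$

**Unbounded Drift.** Consider $\forall\pi_1\pi_2.\ \pi_1\approx_a\pi_2\wedge\pi_1\approx_b\pi_2$ on a system with two traces that start in the same state. On both, the bit $a$ toggles in every step. The bit $b$ toggles in every step on the first trace and in every second step on the other. The formula holds and is fork-free. However, the two stutterings that align $a$ stay at equal positions, while those that align $b$ are at positions $n$ and about $2n$. On one trace the two stutterings therefore drift apart without bound, and the verifier loses the game of [4] for every window size.

## 3 Preliminaries

**Transition Systems.** A system $\mathcal T$ is a finite transition system whose states assign natural numbers to finitely many system variables. The variables are part of the input. We write $\Sigma$ for the finite alphabet of state labels and $\mathit{Traces}(\mathcal T)\subseteq\Sigma^\omega$ for the set of traces. Trace quantifiers range over this set. The atoms of LTL formulas come from a decidable theory with equality and constants.

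**Views.** An *observation* is a nonempty finite set $P$ of system variables. The *$P$-phases* of a finite or infinite word are its maximal factors on which all variables in $P$ are constant. The word $\mathit{view}_P(t)$ lists the $P$-values of the phases of $t$. If there are finitely many phases, we pad it with blanks to an infinite word. Then $t\approx_Pt'$ holds iff the two views are equal, and we use this as the definition for finite words. For $P\subseteq Q$, every change of $P$ is a change of $Q$. Hence
$$t\approx_Qt'\iff t\approx_Pt'\text{ and corresponding $P$-phases are $\approx_Q$-equivalent.}\tag{1}$$
We write $[L]_P$ for the closure of a language $L$ under $\approx_P$.

**Rational Relations.** A relation on $k$ infinite words is *rational* if some Büchi automaton accepts at least one interleaving of each of its tuples, and no interleaving of any other tuple. The letters of an interleaving carry the number of their word, and each number must occur infinitely often.

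**Classical Results.** Besides Büchi's effective equivalence of automata and monadic second-order logic (MSO), we use three results.

- The letter counts of the words in a regular language form an effectively semilinear set [19].
- For every $\omega$-regular relation $R\subseteq(A\times B)^\omega$, one can compute an $\omega$-regular subset of $R$ that is the graph of a function with the same domain [22, 7].
- Given *injective* morphisms $g,h:A^*\to\Gamma^*$, it is undecidable whether $g(u)=h(u)$ for some nonempty $u$ [16, 21].

## 4 Comparison Graphs

### 4.1 Syntax

We consider first-order formulas over traces with four kinds of atoms.

- A *local atom* is $\pi\in L$, where $L$ is $\omega$-regular.
- An *equivalence atom* is $\pi\approx_P\pi'$.
- A *lock-step atom at $P$* is $(\mathit{view}_P(\pi_1),\dots,\mathit{view}_P(\pi_k))\in L$, where $L$ is $\omega$-regular over the product alphabet.
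- An *alignment atom* is $\mathsf Q_1\beta_1\blacktriangleright\pi_1\dots\mathsf Q_k\beta_k\blacktriangleright\pi_k.\ \psi$, where $k\ge2$, $\mathsf Q_j\in\{\forall,\exists\}$, and $\psi$ is an LTL formula evaluated synchronously on $\beta_1,\dots,\beta_k$. The $\pi_j$ need not be distinct.

The last form with $k=1$ is a local atom. So every A-HLTL formula is a trace prefix followed by one atom. Conversely, a first-order combination of A-HLTL-expressible atoms becomes an A-HLTL formula by prenexing.

**Definition 4.1.** A *comparison graph* $G$ is a finite loop-free multigraph. Its vertices are trace variables, partitioned into blocks $B_1,\dots,B_m$, and *hubs*.

- Trace variables may be joined by *match* and *mismatch* edges, labelled by an observation $P$, and by *lock-step* edges, labelled $P^\circ$.
- A hub carries the stuttering prefix of an alignment atom. For each quantifier $\mathsf Q\beta\blacktriangleright\pi$ in the prefix, it has an edge to $\pi$, called a *spoke*.

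Variables in $B_i$ have *level* $i$. A hub has the largest level of its neighbours, and an edge has the largest level of its ends.

**Definition 4.2.** A *$G$-formula of level $i$* is $\exists B_i.\gamma$, where $\gamma$ is a positive Boolean combination of:

1. local atoms on variables of level at most $i$;
2. $\pi\approx_P\pi'$ for match edges, and $\pi\not\approx_P\pi'$ for mismatch edges, that have level $i$, ends $\pi,\pi'$ and label $P$;
3. for each hub of level $i$, one alignment atom with the prefix of that hub and any body;
4. lock-step atoms at $P$ whose variables have level at most $i$ and are connected by $P^\circ$-edges of level at most $i$;
5. $G$-formulas of level $i+1$ and their negations, if $i<m$.

A *$G$-sentence* is a Boolean combination of formulas of level 1. The problem $\mathrm{MC}(G)$ asks whether a given system satisfies a given $G$-sentence.

We write $\forall$ as $\neg\exists\neg$. In a universal block, premises thus give match edges and conclusions give mismatch edges.

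### 4.2 Timing Forks

**Labels.** We order the labels as follows. If $P\subseteq Q$, then $P\le Q$ and $P^\circ\le Q$. Each spoke has a label of its own. Apart from reflexivity, there are no other comparabilities. A set of edges *has a least label* if one of its labels is $\le$ all of them.

**Circuits.** A *circuit of level $i$* consists of distinct edges of level $i$ and has one of two shapes.

- A *cycle* is a simple cycle through vertices of level $i$. Two parallel edges form a cycle.
- An *ear* is a path through one or more distinct vertices of level $i$ whose two ends have lower level. The ends may coincide.

**Derived Edges.** An inner block can compare outer traces. To record this, we process $i=m,\dots,2$ in turn. We consider each ear of level $i$ that has distinct ends, at most one mismatch edge, and a least label. If that label is $P$, we join the ends by a match edge and a mismatch edge labelled $P$. If it is $P^\circ$, we join them by a lock-step edge labelled $P^\circ$. The new edges have level below $i$ and take part in later rounds. We call the result $G^*$.

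**Definition 4.3.** A *timing fork* of $G$ is one of the following in $G^*$.

- **(F1)** A hub with a universal stuttering quantifier.
- **(F2)** A circuit with no mismatch edge and no least label.
- **(F3)** A circuit $C$ with exactly one mismatch edge, together with a stem $e_1,\dots,e_k$, such that none of the sets $C\cup\{e_1,\dots,e_j\}$, $0\le j\le k$, has a least label.

The *stem* of an ear is empty. A stem of a cycle of level $i$ is a simple path of level-$i$ edges, none of them a mismatch edge. It meets the cycle only in its first vertex and runs through level $i$ until it reaches a lower level. In particular, (F3) cannot occur at level 1.

**Example 4.4.** In the table of Section 2, the third row has a cycle of type (F2). The fifth row has an ear of type (F3), and the sixth has an ear of type (F2). The ear in the fourth row has the least label $\{l\}$.

The existence of a fork is a finite check on $G$. Our main result is the following.

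**Theorem 4.5.** *For every comparison graph $G$, the problem $\mathrm{MC}(G)$ is decidable if and only if $G$ has no timing fork.*

The two directions are Theorems 5.4 and 6.1.

## 5 Deciding Fork-Free Formulas

### 5.1 Acyclic Constraints

The first lemma collects standard facts.

**Lemma 5.1.** *The following are effectively rational: local, equivalence and lock-step atoms, the map $\mathit{view}_P$, and alignment atoms with an existential prefix over distinct traces. Rational relations are effectively closed under projection, and under conjunction of two relations that share at most one variable. Unary rational relations are $\omega$-regular.*

Thus forest-shaped conjunctions of such atoms are rational, and $[L]_P$ is $\omega$-regular whenever $L$ is. Mismatches can be added in any shape. More generally, a *phase atom* is
$$\exists\beta_1\blacktriangleright\pi_1\dots\exists\beta_k\blacktriangleright\pi_k.\ \Box\bigwedge_e c_e(\beta_{i_e})=d_e(\beta_{j_e}),$$
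where $i_e\ne j_e$ and $c_e,d_e$ are colourings of $\Sigma$. Equivalence atoms are phase atoms.

**Lemma 5.2.** *It is decidable whether a rational relation contains a tuple that satisfies a given conjunction of negated phase atoms. If it does, an ultimately periodic such tuple can be computed.*

### 5.2 Regular Sections

Lemma 5.2 returns only a truth value. To eliminate an inner quantifier, we need regular families of witnesses.

Let $\delta$ be a conjunction over a set $S$ of variables. We allow $P=\emptyset$ here, in which case all traces have the same $P$-view. We call $\delta$ *$P$-clocked* in either of two cases.

- $P=\emptyset$, and $\delta$ consists of a rational relation and mismatch literals.
- $P\ne\emptyset$, and $\delta$ consists of local atoms, match literals that form a tree on $S$, and mismatch literals, where all labels contain $P$.

All traces in a solution then have the same $P$-view. A *section* of $\delta$ is a family $U=(U_z)_{z\in S}$ of $\omega$-regular languages with the following property. For every view $v$, either no $U_z$ contains a trace with $P$-view $v$, or each $U_z$ contains exactly one and these traces form a solution $U(v)$. Views of the second kind form the $\omega$-regular set $\mathrm{dom}\,U$.

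**Lemma 5.3.** *Let $\delta$ be $P$-clocked, let $z_1,\dots,z_k\in S$, and let $Q_1,\dots,Q_k\supseteq P$ be observations. One can compute a finite set $\mathcal U$ of sections such that the following holds for all views $v$ and traces $s_1,\dots,s_k$. There is a solution of $\delta\wedge\bigwedge_jz_j\not\approx_{Q_j}s_j$ with $P$-view $v$ iff*
$$\bigvee_{U\in\mathcal U}\Big(v\in\mathrm{dom}\,U\ \wedge\ \bigwedge_{j}\big(\mathit{view}_P(s_j)\ne v\ \vee\ s_j\notin[U_{z_j}]_{Q_j}\big)\Big).\tag{2}$$

In (2), the observations $Q_j$ occur only in local atoms. The remaining comparisons use only $P$.

### 5.3 Quantifier Elimination

**Theorem 5.4.** *There is an algorithm that, given a fork-free graph $G$, a $G$-sentence $\varphi$ and a system $\mathcal T$, decides $\mathcal T\models\varphi$. This remains true if negated phase atoms over $B_1$ are added to the list in Definition 4.2 for $i=1$.*

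*Proof Sketch.* We eliminate the blocks from the inside out. As there is no fork (F2), the positive constraints of a block reduce to a forest. As there is no fork (F3), each mismatch is either determined by the forest or has a forest edge that acts as its clock. A combinatorial argument finds one edge that is a clock for all comparisons touching the subtree below it. Lemma 5.3 removes that subtree and leaves only local atoms and comparisons at that clock. Appendix C gives the full proof. ∎

## 6 Undecidability

**Theorem 6.1.** *If $G$ has a timing fork, then $\mathrm{MC}(G)$ is undecidable, even for sentences whose atoms are all expressible in A-HLTL.*

*Proof Sketch.* Each trace encodes a candidate solution $u$ of a PCP instance $(g,h)$. Along a circuit without a least label, the system variables can switch from showing $g(u)$ to showing $h(u)$, each at an edge that does not observe it. By injectivity, every edge still transmits $u$, and closing the circuit tests $g(u)=h(u)$. If the circuit has a mismatch edge, the stem passes $u$ to an outer block, where the test can be negated. A universal stuttering quantifier can perform two tests on its own. Appendix D gives the full proof. ∎

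## 7 Decidable Fragments

### 7.1 Quantifier Prefixes

**Corollary 7.1.** *Fix an A-HLTL prefix of trace and stuttering quantifiers in which every trace has at least one stuttering. Model checking the formulas with this prefix is decidable iff every trace has exactly one stuttering and all quantifiers after the first are of the same kind.*

*Proof.* Suppose the condition holds. After negating if necessary, all quantifiers after the first are existential. With one trace, we have a local atom. Otherwise, put the first trace in $B_1$ and the others in $B_2$. The graph is a star around an existential hub, so it is fork-free. The converse is proved in Appendix D.4. ∎

### 7.2 Families of Observers

**Corollary 7.2.** *Let $\mathcal P$ be a finite family of observations. First-order logic over local atoms and the relations $\approx_P$, $P\in\mathcal P$, has decidable model checking iff $\mathcal P$ is a chain. For a chain, one may add all lock-step atoms at its smallest member.*

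*Proof.* Up to Boolean rearrangement, every sentence belongs to a graph with all permitted edges between all variables. For a chain, the labels are linearly ordered, so every circuit has a least label. Two incomparable observations give a fork (F2) on two traces. ∎

### 7.3 Earlier Fragments

Predicates on the initial states of several traces are Boolean combinations of local atoms. So the negation of an *admissible* formula, as defined in [4] following [2], is a level-1 formula with one negated phase atom. The same holds for the *rectangle closed invariants* of [4]: a rectangle closed relation is a disjoint union of complete bipartite graphs, and hence an equality of colours. Theorem 5.4 decides both classes. It also allows many invariants with independent alignments in one formula, under any fork-free premise.

HyperLTL is obtained by adding a variable that toggles in every step and using one lock-step atom at the set of all variables. Simple HyperLTL$_S$ [6] is obtained similarly. There we annotate each trace with a toggle and with copies of its variables, all updated at the positions that the stuttering criterion selects. A local atom enforces that the annotation is correct.

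## 8 Related Work

**Verification of A-HLTL.** The closest earlier results are the decidable fragments of Baumeister et al. [2] and of Beutner and Finkbeiner [4]. The former include a class with arbitrary trace prefixes and a restricted phase formula. All of them use one stuttering per trace. Our proof of Lemma 5.2 uses the observation from [2] that a phase formula can fail through cyclic blocking. Hsu et al. [15] restrict the system instead of the formula. Regaud and Zimmermann [20] determine the degree of undecidability of the full logic.

**Other Asynchronous Logics.** Simple HyperLTL$_S$ [6] and its extension in [5] fix one stuttering criterion for relational subformulas. The latter also allows trace quantifiers under temporal operators, which we do not cover. The decidable fragments of $H_\mu$ [14] bound the asynchrony. D'Souza et al. [10] study the decidability of individual trace-based security policies.

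**Transducers and String Constraints.** Several of our ingredients are known without quantifier alternation. Acyclic conjunctions of rational relations on finite words are decidable [1], and disequalities can be handled by counters [13, 17]. The formula $\varphi_{NI}$ on its own is essentially functionality of transducers, which is decidable on infinite words [12]. Modal logics over rational relations are decidable because regular sets are closed under rational preimages [3]. The branching in Lemma 5.3 follows the construction of representative families [18], which we carry out for all views at once.

**Distributed Synthesis.** The name and the form of our criterion are inspired by the information forks of Finkbeiner and Schewe [11], which characterize the architectures with undecidable synthesis.

## 9 Conclusion and Future Work

Timing forks determine exactly which comparison graphs have decidable model checking. The theorem classifies fragments that allow Boolean combinations between quantifier blocks. A single formula, or a narrower prenex class, may be decidable even though its graph has a fork. We have not optimized the procedure, which is necessarily non-elementary in general because it covers HyperLTL. Tight bounds for fixed graphs, and certificates that turn regular sections into strategies, remain open.

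## A Acyclic Constraints

**Proof of Lemma 5.1.** Local atoms are rational by definition. For an existential alignment atom, the automaton simulates a Büchi automaton for the body. It stores the current letter of each trace, guesses in each step which traces advance, and checks that each advances infinitely often. This covers equivalence atoms. For $\mathit{view}_P$, it reads one view letter per phase and guesses whether the phase is the last one. If so, it alternates between trace letters and blanks.

Projection erases the letters of one word. For conjunction, accept the interleavings whose two restrictions are accepted. Two accepted interleavings that agree on the shared word can be merged between consecutive letters of that word. If no word is shared, they can be merged alternately. Finally, a lock-step atom is a projection of a star-shaped conjunction of view maps and an $\omega$-regular relation. ∎

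**Proof of Lemma 5.2.** A *counting constraint* asserts that there are finite sets $F_1,\dots,F_r$ of positions, each attached to one trace, with two properties. Each trace with its sets satisfies a given MSO formula, and given pairs of sets have equal size. Counting constraints are closed under conjunction.

We can decide whether a rational relation meets a counting constraint. Mark the sets on the traces, and add the MSO conditions to the automaton. An accepted word consists of a finite prefix containing all marks, followed by an unmarked suffix. The prefixes that have an accepted unmarked continuation form a regular language. By Parikh's theorem, we can decide whether one of them satisfies the size equalities, and find it. We then choose an ultimately periodic continuation.

It remains to express a negated phase atom as a finite disjunction of counting constraints. Let $(i,n)$ denote the step from position $n$ to $n+1$ on trace $i$. An *$e$-change* is a step that changes $c_e$ on trace $i_e$, or $d_e$ on trace $j_e$. Form a graph on steps with *forward arcs* $(i,n)\to(i,n+1)$. For all $e$ and $r$, add *glue arcs* in both directions between the $r$-th $e$-changes of the two traces, if both exist. A closed walk is *strict* if it uses a forward arc. We claim that the atom holds iff

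- (a) for each $e$, the two colour sequences agree after removing repetitions, and
- (b) there is no strict closed walk.

In a witnessing alignment, glued steps are simultaneous and forward arcs increase time. So (a) and (b) are necessary.

Conversely, assume (a) and (b). If a path visits $(i,n)$ and later $(i,n')$, then $n\le n'$ by (b), so the part in between can be replaced by forward arcs. Hence reachability needs at most $k-1$ glue arcs, and each step $s$ is reachable from only finitely many steps. Let $T(s)$ be their number, counting $s$ itself. Then $T$ is equal on glued steps and strictly increases along each trace. Performing each step $s$ at time $T(s)$ gives stutterings in which corresponding $e$-changes are simultaneous. By (a), they satisfy the invariant.

Condition (a) fails iff, for some $e$, there are two positions, one on each trace and preceded by equally many $e$-changes, such that the colours differ or exactly one trace has a further $e$-change. This is a disjunction of counting constraints.

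If (b) fails, take a strict closed walk with the fewest glue arcs. Suppose it visits one trace in two maximal segments, from $n_1$ to $n_1'$ and from $n_2$ to $n_2'$. We try to split the walk by connecting $n_1$ to $n_2'$ and $n_2$ to $n_1'$. The differences $n_2'-n_1$ and $n_1'-n_2$ have a nonnegative sum. If one is negative, the other is positive and gives a strict closed walk. Otherwise both closed walks exist, and one of them is strict. In both cases we get fewer glue arcs, a contradiction.

So the walk has at most $k$ segments, and there are finitely many possible shapes. For each shape, MSO guesses the ends of the segments and defines the sets of relevant changes before them. Each glue arc is then one size equality. ∎

## B Regular Sections

**Proof of Lemma 5.3.** We first compute a *full* section, meaning one whose domain contains the view of every solution. For $P=\emptyset$, Lemma 5.2 gives an ultimately periodic solution or shows that none exists. We take singleton or empty languages accordingly.

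Let $P\ne\emptyset$. For each $z\in S$, fix a Büchi automaton for its local atoms. The *profile* of a finite word records which pairs of states it connects, and which it connects through an accepting state. The profile of an infinite word is the set of states from which it is accepted.

A *slice* is an $S$-tuple of nonempty words, all finite or all infinite, that have one common constant $P$-value and satisfy the match literals. A *type* consists of a $P$-value, a flag for finite or infinite, a profile for each $z$, and a set $D$ of mismatch literals of $\delta$. A slice *realizes* the type if it has these data and satisfies *at least* the literals in $D$.

There are finitely many types. By Lemmas 5.1 and 5.2, we can decide which are realized and fix a finite or ultimately periodic slice for each. To apply the lemmas to finite words, append $\#^\omega$, where the letter $\#$ gives every variable a fresh value.

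A *plan* is a sequence of realized types. It consists either of infinitely many finite types, or of finitely many finite types followed by one infinite type and then blanks. We require that

- consecutive $P$-values differ,
- for each $z$, the profiles compose to an accepting run, and
- every mismatch literal of $\delta$ belongs to some set $D$.

Plans form an $\omega$-regular set. By (1), cutting a solution into $P$-phases gives a plan whose $P$-values spell the view of the solution. Also by (1), substituting the fixed slices into a plan gives a solution with that view. By uniformization, we can compute an $\omega$-regular set that contains exactly one plan for each view that has one. Let $U_z$ be its image under substitution of the $z$-components of the fixed slices. Then $U$ is a full section.

Next, we construct $\mathcal U$ by induction on $k$, with the following property: if some solution with view $v$ satisfies all literals $z_j\not\approx_{Q_j}s_j$, then so does $U(v)$ for some $U\in\mathcal U$. Let $U$ be a full section of $\delta$. For each $j$, put
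$$\delta_j:=\delta\wedge z_j\notin[U_{z_j}]_{Q_j}.$$
Let $\mathcal U$ consist of $U$ and the sections obtained inductively for each $\delta_j$ and the other $k-1$ literals.

Suppose a suitable solution with view $v$ exists, but $U(v)$ violates literal $j$. Recall that $Q_j\supseteq P$ and that $U_{z_j}$ has only one trace with view $v$. So on solutions with view $v$, literal $j$ is equivalent to the new conjunct of $\delta_j$. The induction hypothesis for $\delta_j$ gives the required section.

For the same reason, for any section $U$ and $v\in\mathrm{dom}\,U$, the $z_j$-component of $U(v)$ is $\approx_{Q_j}$-equivalent to $s_j$ iff $\mathit{view}_P(s_j)=v$ and $s_j\in[U_{z_j}]_{Q_j}$. This yields (2). ∎

## C Decidability Proof

We prove Theorem 5.4. Fix a fork-free $G$ and a system $\mathcal T$, and work in $G^*$. For a level $i$, call the variables of lower level *outer*. The *residual atoms* are the following atoms on outer variables:

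- local atoms;
- $y\approx_Py'$, where $y$ and $y'$ are joined by both a match and a mismatch edge labelled $P$;
- lock-step atoms at $P$ whose variables are connected by $P^\circ$-edges of level below $i$.

**Proposition C.1.** *Every $G$-formula of level $i$ is effectively equivalent on $\mathcal T$ to a Boolean combination of residual atoms.*

For $i=1$ there are no outer variables, so the result is a truth value.

*Proof.* We use downward induction on $i$. Replace the subformulas of level $i+1$ by the induction hypothesis. Local and lock-step atoms are closed under negation, and residual equivalence atoms come with edges of both polarities. Pass to disjunctive normal form and move equivalence literals on outer variables out of the quantifier.

It remains to treat $\exists B_i.\delta$, where $\delta$ is a conjunction of items 1–4 of Definition 4.2 for $G^*$. We add the local atoms $z\in\mathit{Traces}(\mathcal T)$ and let all variables range over $\Sigma^\omega$.

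### C.1 Reduction to a Forest

Form a graph $H$ on $B_i$, the hubs used in $\delta$, and a *root* $r$ that stands for all outer variables. Its edges are the match edges and spokes used in $\delta$, and all lock-step edges of level $i$. An edge at $r$ remembers its actual outer end. Lock-step edges carry no literal themselves.

A cycle of $H$ is a circuit without mismatch edges, so it has a least label. In particular, it contains no spoke. Delete an edge with that label, as follows.

- If it is a lock-step edge, leave $\delta$ unchanged.
- If it is a match edge labelled $P$, all edges of the circuit are match edges whose labels contain $P$. For a cycle, or an ear with equal ends, the literal follows from the others, and we drop it. For an ear with ends $y\ne y'$, it is equivalent to $y\approx_Py'$ given the others. This atom is residual by the definition of derived edges, and we move it out.

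We repeat this until $H$ is a forest. For every label $\ell$, these deletions preserve connectivity by edges with labels $\ge\ell$.

### C.2 Components without the Root

Let $S$ be the set of variables in a component that does not contain $r$. The variables of a lock-step atom are connected in $H$. Hence only mismatch literals link $S$ to other variables.

We claim that the conjuncts on $S$, apart from mismatch literals, define a rational relation. Call a component of the edges with labels $\ge P^\circ$ a *$P$-zone*. Each lock-step atom at $P$ lies in one $P$-zone. The lock-step edges of a zone cut it into parts, and within each part the match literals force a common $P$-view. Replace these edges by one new vertex that is adjacent to one variable of each part. This vertex carries the conjunction of the zone's lock-step atoms at $P$, rewritten to those variables. Each such replacement preserves the tree shape, and different zones have different lock-step edges. So Lemma 5.1 proves the claim.

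The conjuncts on $S$ are therefore $\emptyset$-clocked. Lemma 5.3 eliminates $S$ together with the linking literals, and leaves a disjunction of conjunctions of local atoms. We treat each disjunct separately. We may thus assume that $H$ is a tree with root $r$.

### C.3 Chords and Shields

The *anchor* of a vertex is the outer variable at which its path to $r$ ends. An outer variable is its own anchor. We call the mismatch literals and lock-step atoms of $\delta$ *chords*, and their variables *ends*. We write $\lambda$ for labels, where a lock-step atom at $P$ has label $P^\circ$.

We maintain two invariants for each lock-step chord at $P$.

- **(L1)** All tree paths between its ends have only labels $\ge P^\circ$.
- **(L2)** The anchors of its ends are connected by $P^\circ$-edges of level below $i$.

Initially, (L1) holds because C.1 preserved connectivity. For (L2), consider a $P^\circ$-edge of level $i$ whose ends have different anchors. The tree path between its ends has only labels $\ge P^\circ$. Together with the edge, it forms an ear with least label $P^\circ$, so a derived $P^\circ$-edge joins the anchors. Applying this along the edges that connect the ends of the chord gives (L2).

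Two kinds of chords are *trivial* and can be removed at once.

- A mismatch chord forms a circuit with the tree path between its ends. Suppose its own label $Q$ is least on this circuit. If the circuit is an ear with ends $y\neq y'$, the chord is equivalent, given the tree literals, to the residual literal $y\not\approx_Qy'$. Otherwise it contradicts them.
- Suppose the subtree spanned by the ends of a lock-step chord at $P$ has no lock-step edge. By (L1), each edge of that subtree forces equal $P$-views. If the subtree contains $r$, replace the ends by their anchors, which gives a residual atom by (L2). Otherwise, replace all ends by one of them, which gives a local atom.

For a tree edge $h$, let $E(h)$ be the set of chords with an end below $h$. Let $\mathit{span}(c,h)$ be the smallest subtree that contains $h$ and the ends of the chord $c$. We say that $h$ *shields* $c$ if $c\in E(h)$, $\lambda(h)\le\lambda(c)$, and $\lambda(h)$ is least on $\mathit{span}(c,h)$. A spoke never shields a chord.

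Every nontrivial chord has a shield. For a lock-step chord, (L1) shows that any lock-step edge between its ends is one. For a mismatch chord with circuit $C$, the tree path from the topmost vertex of $C$ to $r$ is a stem $e_1,\dots,e_k$. As there is no fork (F3), some set $C\cup\{e_1,\dots,e_j\}$ has a least label. Since the chord is nontrivial, this label belongs to a tree edge, and that edge is a shield.

**Claim.** *Suppose there are chords and each has a shield. Then there is an edge $h$ such that $E(h)\neq\emptyset$, $h$ shields every chord in $E(h)$, and no further lock-step edge lies on a path from $h$ down to an end of a chord.*

*Proof of the claim.* Call $h$ *good* if it shields some chord and no chord in $E(h)$ has a shield with a label strictly smaller than $\lambda(h)$. A shield whose label is minimal among all shields is good. Choose a good edge $h$ with no good edge strictly below it. Let $E'$ be the set of chords in $E(h)$ that $h$ does not shield, and suppose $E'\ne\emptyset$.

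Every shield $h'$ of a chord $c\in E'$ lies strictly below $h$. Otherwise $\mathit{span}(c,h')$ would contain $\mathit{span}(c,h)$, so $\lambda(h')\le\lambda(h)$. As $h$ is good, the labels would be equal, and $h$ would shield $c$.

Among the shields of chords in $E'$, choose $h'$ with minimal label, and let it shield $c'\in E'$. We show that $E(h')\subseteq E'$. If $h$ shielded a chord in $E(h')$, then $\lambda(h)$ would be least on the path from $h$ to $h'$, including $h'$. This path and $\mathit{span}(c',h')$ cover $\mathit{span}(c',h)$. So $h$ would shield $c'$, which is false. Thus $E(h')\subseteq E'$, and $h'$ is good. This contradicts the choice of $h$, so $E'=\emptyset$.

Finally, suppose a lock-step edge $h'\ne h$ lies on the path from $h$ down to an end of a chord $c$. Then $\lambda(h)\le\lambda(h')$. Lock-step labels are minimal in the order, so the two labels are equal. Hence $h'$ shields $c$ and is good, again a contradiction. This proves the claim.

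### C.4 Removing a Subtree

Remove all trivial chords. If chords remain, take $h$ as in the claim. Let its label be $P$ or $P^\circ$, and let $p$ be its upper end. Let $S$ be the set of variables reached from its lower end by descending along match edges whose labels contain $P$. By the claim, all chord ends below $h$ lie in $S$.

The other vertices below $h$ form subtrees without chord ends, each attached to one variable of $S$. By Lemma 5.1, quantifying them out gives local atoms on $S$. The local atoms, match literals and mismatch literals within $S$ now form a $P$-clocked conjunction. The mismatch chords leaving $S$ have the form $z_j\not\approx_{Q_j}s_j$ with $Q_j\supseteq P$. We apply Lemma 5.3 and distinguish two cases.

*Case 1: $h$ is a match edge.* No lock-step chord lies in $E(h)$, since $h$ cannot shield it. The literal of $h$ says that the view of $S$ is $v=\mathit{view}_P(p)$. So we can replace $S$ and all conjuncts that mention it by (2). Here $v\in\mathrm{dom}\,U$ is a local atom on $p$.

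The tree path from $p$ to $s_j$ consists of match edges whose labels contain $P$. If $p$ and $s_j$ have the same anchor, then $\mathit{view}_P(s_j)\ne v$ is false. If they have anchors $y\ne y'$, it is equivalent to $y\not\approx_Py'$. This literal is residual, because the circuit of the chord is an ear with one mismatch edge and least label $P$.

*Case 2: $h$ is a lock-step edge.* All lock-step chords in $E(h)$ are at $P$, so they depend on $S$ only through its view $v$. We conjoin them with (2) and quantify $v$ existentially. After distributing the disjunctions, each disjunct consists of local atoms and one lock-step atom at $P$, since $\omega$-regular languages are closed under projection. The ends of the new atom are among the ends outside $S$ of the chords in $E(h)$.

The new atom satisfies (L1), because each of its ends is joined to $p$ by a path with labels $\ge P^\circ$. For (L2), we check that each of its anchors is connected to the anchor of $p$, which is also the anchor of $S$. For an end of a removed lock-step chord, this is (L2) for that chord. For an end $s_j$ with a different anchor, the circuit of its mismatch chord is an ear with least label $P^\circ$, so there is a derived edge.

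In both cases we obtain a finite disjunction of instances with fewer quantified variables. The invariants hold, and the remaining mismatch chords keep their circuits and stems. We repeat until no chord is left. Each subtree at $r$ is then attached to a single outer variable, and Lemma 5.1 turns it into a local atom. This proves Proposition C.1. ∎

For the last statement of Theorem 5.4, we treat level 1 directly. There are no outer variables. By C.1 and the first part of C.2, the conjuncts other than mismatch literals and negated phase atoms define a rational relation on $B_1$. Lemma 5.2 decides the formula. ∎

## D Undecidability Proof

We prove Theorem 6.1 by reduction from PCP for injective morphisms $g,h:A^*\to\Gamma^*$.

### D.1 The System

Assume $0,\dagger\notin\Gamma$, and let $N$ be twice the maximal length of the words $g(c)$ and $h(c)$ for $c\in A$. For $f\in\{g,h\}$, obtain $\hat f(c)$ from $f(c)$ by inserting $0$ after each letter and padding with $0$ to length $N$. Put $\hat\iota(c)=(c,1)\cdots(c,N)$. For a nonempty word $u=c_1\cdots c_n$, define
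$$\mathit{code}_f(u)=0\,\hat f(c_1)\cdots\hat f(c_n)\,\dagger^\omega\quad(f\in\{g,h,\iota\}),\qquad \mathit{code}_0(u)=0^\omega .$$
All symbols are represented by numbers. For $f\in\{g,h\}$, removing repetitions from $\mathit{code}_f(u)$ leaves $f(u)$ with separators and an end marker. By injectivity, each nonzero code determines $u$ even up to stuttering.

Let $X$ be the set of system variables that occur in labels of $G$. A *sort* is a map $\rho:X\to\{0,g,h,\iota\}$. It is *visible* on $P$ if it is not constantly $0$ there. On the trace $t_\rho(u)$, each $a\in X$ shows $\mathit{code}_{\rho(a)}(u)$. We call $u$ the *index* of the trace. There are four further variables:

- $\mathit{top}$ shows $\mathit{code}_g(u)$, and $\mathit{bot}$ shows $\mathit{code}_h(u)$;
- $\mathit{tick}$ toggles in every step;
- $\mathit{sort}$ shows $0$ initially and $\rho$ afterwards.

A finite system generates all $t_\rho(u)$, together with traces that never reach $\dagger$. The local atom $\Diamond(\mathit{sort}=\rho\wedge\mathit{top}=\dagger)$ selects the traces $t_\rho(u)$. We restrict every variable used below to one sort.

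The following *tests* are available between $t_\rho(u)$ and $t_{\rho'}(v)$.

- **(T1)** If $\rho$ and $\rho'$ agree and are visible on $P$, then $\approx_P$ tests $u=v$.
- **(T2)** Suppose that $(\rho(a),\rho'(a))\in\{(0,0),(h,g)\}$ for all $a\in P$, and that $(h,g)$ occurs. Then $\approx_P$ tests $h(u)=g(v)$.
- **(T3)** Suppose that $\rho$ and $\rho'$ agree and are visible on $P'\subseteq P$, and that in both sorts every change of $P$ is a change of $P'$. Then the lock-step atom "the $P$-views have equal length and agree on $P'$" tests $u=v$.
- **(T4)** At an existential hub, let each spoke in use select $\mathit{top}$ or $\mathit{bot}$, and let the body say that the selected variables are always equal. Two selections of $\mathit{top}$ test $u=v$. A selection of $\mathit{bot}$ against $\mathit{top}$ tests $h(u)=g(v)$.

The atom $\approx_P$ is also a lock-step atom, so lock-step edges can carry (T1) and (T2). The atom in (T3) is expressible in A-HLTL: there are stutterings that change $P$ simultaneously and always agree on $P'$. Every test is a partial bijection between two sorts.

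**Using a Mismatch Edge Positively.** Let $\theta$ be a test $\approx_P$ that we wish to place on a mismatch edge of level $i$. Let $\alpha$ be a conjunction of sort atoms and tests on other edges, and suppose these tests connect every level-$i$ variable in use to an outer variable. The outer variables then determine at most one solution of $\alpha$ on the variables in use. Therefore
$$\exists B_i.(\alpha\wedge\theta)\ \equiv\ (\exists B_i.\alpha)\wedge\neg\exists B_i.(\alpha\wedge\neg\theta).\tag{3}$$
The right-hand side uses the edge with its permitted polarity.

### D.2 Forks (F2) and (F3) in $G^*$

We may assume that all hubs are existential, since D.4 treats (F1). Let $C$ be the circuit of the fork, of level $i$. For now, identify the two ends of an ear, and treat a mismatch edge as a match edge. We assign sorts so that one *closing* edge tests $h(u)=g(v)$ and all other edges test equality of indices.

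*(a) $C$ contains a hub.* All sorts are constantly $g$. One spoke of $C$ selects $\mathit{bot}$, and all other spokes select $\mathit{top}$. The remaining edges use (T1).

*(b) $C$ contains a lock-step edge but no hub.* Choose one whose label $Q^\circ$ has an inclusion-maximal $Q$. Since $Q^\circ$ is not least, another edge $e$ has label $P$ or $P^\circ$ with $Q\not\subseteq P$. Pick $a\in Q\setminus P$. Deleting these two edges leaves two arcs. All sorts map $a$ to $\iota$. They map the other variables to $h$ on one arc and to $g$ on the other. The edge $e$ is closing by (T2). The $Q^\circ$-edge uses (T3) with $P'=\{a\}$, and all other edges use (T1).

*(c) Otherwise,* let $P_1,\dots,P_n$ be the labels along the vertices $x_0,\dots,x_n=x_0$, and let $I=\bigcap_jP_j$. As there is no least label, $I\subsetneq P_j$ for every $j$. For $0\le j<n$, the sort of $x_j$ is $0$ on $I$, $g$ on $(X\cap P_1\cap\dots\cap P_j)\setminus I$, and $h$ elsewhere. For $1\le j<n$, the sorts of $x_{j-1}$ and $x_j$ agree and are visible on $P_j$, so (T1) applies. On $P_n\setminus I$, the sort of $x_{n-1}$ is $h$ and that of $x_0$ is $g$. So the last edge is closing by (T2).

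**The Stem.** For (F3), we extend the assignment along the stem so that all its edges test equality of indices. Let $Z$ be the zero set of the current sort. Initially, $Z=\emptyset$ in cases (a) and (b), and $Z=I$ in case (c). We maintain that, as long as $Z\ne\emptyset$, all edges so far are match or mismatch edges whose labels contain $Z$.

Spokes on the stem select $\mathit{top}$, and after a hub we continue with the constant sort $g$. Now let the next edge $e_j$ have label $Q$ or $Q^\circ$. Then $Q\not\subseteq Z$, since otherwise this label would be least on $C\cup\{e_1,\dots,e_j\}$.

- For a match edge, the next sort switches the variables in $Z\setminus Q$ to $g$. Then (T1) applies.
- For a lock-step edge, the next sort gives all variables in $Z$ the symbol of some $a\in Q\setminus Z$. Then (T3) applies with $P'=Q\setminus Z$.

Both steps preserve the invariant.

**The Sentence.** Separate the ends of an ear again if they were distinct. Let $\chi$ be $\exists B_i$ applied to the conjunction of all sort atoms and tests. For (F3), we rewrite it by (3). This is possible because the two halves of the ear, or the stem and the rest of the cycle, connect all variables in use to outer variables.

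If $C$ is a cycle or an ear with equal ends, the non-closing tests force all indices to be one word $u$. Hence $\chi$ is satisfiable iff $g(u)=h(u)$ for some nonempty $u$.

If $C$ is an ear with distinct ends, both ends have the same sort $\rho$. Then $\chi$ says $h(u)=g(v)$ about their indices, in one of the two orders. In all three cases, $\rho$ is visible on every observation on $C$. Giving sort $\rho$ to all variables of the ear, and selecting $\mathit{top}$ on all spokes, therefore yields a second formula $\chi'$ that says $u=v$. Now $\chi\wedge\chi'$ is satisfiable iff the instance has a solution.

Quantifying $B_1,\dots,B_{i-1}$ existentially gives the required $G^*$-sentence.

### D.3 Removing Derived Edges

The sentence may use a test $\theta(y,y')$, or its negation, on a derived edge labelled $P$ or $P^\circ$. The sorts of $y$ and $y'$ are visible on $P$. Consider the ear from which the edge was derived, and an edge $e$ of that ear with the least label. Give the variables before $e$ the sort of $y$, and those after $e$ the sort of $y'$. Place $\theta$ on $e$ and (T1) on all other edges, which is possible because their observations contain $P$.

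Quantifying the inner variables of the ear gives a formula equivalent to $\theta(y,y')$ on these sorts. If the ear has a mismatch edge, we apply (3). We then add vacuous quantifier blocks as needed and substitute the result for $\theta$. Item 5 of Definition 4.2 permits this in either polarity.

The new tests lie on edges of higher level and again connect visible sorts. So the process terminates with a $G$-sentence.

### D.4 Fork (F1) and Quantifier Prefixes

Let $\beta\blacktriangleright\pi$ be universally quantified, and let $\beta'\blacktriangleright\pi'$ be another stuttering in the same prefix. We allow $\pi=\pi'$. Let $u$ and $v$ be the indices of $\pi$ and $\pi'$.

Using $\mathit{tick}$, an LTL formula can state that $\beta'$ shows each position of $\pi'$ exactly $N$ times. Exactly one stuttering satisfies it. We add this formula as a conjunct if $\beta'$ is existential, and as a premise otherwise. This fixes $\beta'$, whatever the kind and position of its quantifier.

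Let $\mathit{chg}(\cdot)$ say that a variable changes in the next step. For $c\in\{\mathit{top},\mathit{bot}\}$, put
$$\mathit{eq}_c:=\neg\big((\mathit{chg}(c_\beta)\leftrightarrow\mathit{chg}(\mathit{top}_{\beta'}))\ \mathsf U\ c_\beta\ne\mathit{top}_{\beta'}\big),\qquad \mathit{ne}:=\Diamond(\mathit{bot}_\beta\ne\mathit{top}_{\beta'}).$$

The finite phases of $c$ on $\pi$ have length at most $N$, and those of $\mathit{top}$ on $\beta'$ have length at least $N$. So some $\beta$ keeps the changes simultaneous up to the first difference between the two codes, or forever if there is none. Because of the end marker, different codes do have a first differing phase. Conversely, if the codes agree up to stuttering, simultaneous changes preserve equality of the values. It follows that

- $\forall\beta.(\mathit{eq}_{\mathit{top}}\wedge\mathit{eq}_{\mathit{bot}})$ says $u=v\wedge g(u)=h(u)$, and
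- $\forall\beta.(\mathit{eq}_{\mathit{top}}\wedge\mathit{ne})$ says $u=v\wedge g(u)\ne h(u)$.

The existential closure of the first atom holds iff the instance has a solution. This settles (F1) and completes the proof of Theorem 6.1. ∎

**Proof of the Converse in Corollary 7.1.** Negation dualizes the prefix and preserves decidability. Sort restrictions do not depend on the stutterings, so they can be placed in the body.

Suppose some trace has two stutterings. After dualizing if necessary, one of them is universal. Use the first body above if the trace is existential, and the second if it is universal. The sentence then expresses solvability or unsolvability of the instance, respectively.

Otherwise, every trace has exactly one stuttering. Since the condition fails, there are traces $x$ before $y$ such that the stuttering of $x$ or of $y$ differs in kind from $y$. After dualizing if necessary, $y$ is existential and that stuttering is universal. If $x$ is existential, the first body expresses solvability. If $x$ is universal, the second body expresses unsolvability. ∎
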